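\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\ps}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof for the anisotropic rotating MHD system]{A short proof of global existence for the anisotropic rotating magnetohydrodynamic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the rotating MHD system in $\RR^3$, with Rossby number $\ee$ and purely horizontal diffusion of size $\ee^\alpha$. Ngo showed that large data generate global strong solutions when $\alpha$ and $\ee$ are small. We give a short, self-contained proof, valid for a wider range of $\alpha$. Dispersion enters through a single $L^4$ bound, which follows from Plancherel's theorem. The proof needs no kernel decay estimate, no $TT^*$ argument and no Littlewood--Paley theory.
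\end{abstract}
\maketitle

\section{Introduction}

The liquid metal in a planetary core is subject to both fast rotation and a strong magnetic field. Starting from the description of this regime by Desjardins, Dormy and Grenier \cite{DDG}, Ngo \cite{Ngo} studied the following system in $\RR^3$:
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\dd_tu-\nu\Delta_hu+u\cdot\nabla u-b\cdot\nabla b+\ee^{-1}(u\wedge e_3+\dd_3b)=-\nabla p,\\
&\dd_tb-\nu\Delta_hb+u\cdot\nabla b-b\cdot\nabla u+\ee^{-1}\dd_3u=0,\\
&\dive u=\dive b=0,\qquad (u,b)_{|t=0}=(u_0,b_0).
\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity, $b$ is the perturbation of a vertical magnetic field, and $\Delta_h=\dd_1^2+\dd_2^2$. The case of interest is $\nu=\ee^\alpha$, in which the diffusion disappears as the rotation becomes fast.

Without magnetic field and for fixed $\nu$, global existence under fast rotation is due to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, and uniqueness in their full existence class to Iftimie \cite{If}. Viscosities of size $\ee^\alpha$ were treated in \cite{Ngo09} for rotating fluids and in \cite{CN} for the primitive equations. For earlier work on anisotropic rotating MHD, see \cite{BS}. More recently, Feng, Wang and Wu \cite{FWW} have considered rotating fluids with fractional horizontal dissipation, Charve and Yao \cite{CY} an isotropic MHD system with viscosity $\ee^\alpha$, and Knobel and Yao \cite{KY} the sharp decay of magneto-Coriolis waves. These recent papers also rely on dyadic decompositions and on dispersive decay. To our knowledge, the only existing proof of the theorem below is that of \cite{Ngo}.

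We write $U=(u,b)$, and call $U$ divergence free when $u$ and $b$ are. With $\jp{\cdot}=(1+\abs{\cdot}^2)^{1/2}$, the spaces $H^{\sigma,\sigma'}$, $\dot H^{\sigma,\sigma'}$ and $L^2_h\dot H^{\sigma'}_v$ are normed respectively by
\[
\norm{\jp{\xi_h}^{\sigma}\jp{\xi_3}^{\sigma'}\widehat U}_{L^2},\qquad
\norm{\abs{\xi_h}^{\sigma}\jp{\xi_3}^{\sigma'}\widehat U}_{L^2},\qquad
\norm{\abs{\xi_3}^{\sigma'}\widehat U}_{L^2}.
\]
We fix $s>\frac12$ and set
\begin{gather*}
Y_{s,\eta}=\dot H^{-\eta,s}\cap L^2_h\dot H^{-\eta}_v\cap H^{\eta,\eta+s},\\
E=\big\{U\in L^\infty(\RR_+,H^{0,s}) : \nabla_hU\in L^2(\RR_+,H^{0,s})\big\}.
\end{gather*}
Our purpose is to prove the main theorem of \cite{Ngo}, in the following form.

\begin{thm}[Large data and fast rotation]\label{th:main}
Let $s>\frac12$, $\eta>0$ and
\[
0<\alpha<\frac{\eta}{7\eta+24}.
\]
To each $r_0>0$ corresponds an $\ee_0>0$ with the following property. If $0<\ee\le\ee_0$, $\nu=\ee^\alpha$, and $U_0=(u_0,b_0)$ is divergence free with $\norm{U_0}_{Y_{s,\eta}}\le r_0$, then \eqref{MHD} has exactly one solution $U\in E$, and $U\in C(\RR_+,H^{0,s})$.
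\end{thm}

The proof in \cite{Ngo} covers $\alpha\le\alpha_0$ with $\alpha_0<\eta/(11\eta+52)$, so Theorem \ref{th:main} contains \cite[Theorem 1.2]{Ngo}.

We keep the general plan of \cite{CDGG,Ngo09,Ngo}, and write the solution as a frequency-localized linear wave plus a remainder that is small compared with $\nu$. The two technical parts of that plan are replaced as follows.

For the nonlinear terms, we take the Fourier transform in $x_3$ only and measure each vertical mode in $L^2(\RR^2)$ or $L^4(\RR^2)$. One elementary lemma then gives the a priori bound, continuity in time and uniqueness, through three choices of a weight. It takes the place of the paraproducts, commutator estimates and Chemin--Lerner spaces of \cite{Ngo}, and no separate local theory is needed. Its proof extends to general weights a symmetrization used by Iftimie \cite{If} in $H^{0,-1/2}$.

With this lemma, the linear wave has to be small only in horizontal $L^4$ norms, instead of $L^\infty$. An $L^4$ norm can be computed by squaring and applying Plancherel's theorem, a device familiar from restriction theory and bilinear estimates \cite{Fe,Zy,KM}. The only property of the dispersion relation that we then need is a lower bound on its first derivative with respect to $\abs{\xi_h}^2$. In particular, the frequency cut-off can be sharp and no eigenvector has to be computed.

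Section \ref{se:FK} constructs the solution near a small linear wave and shows that it is unique. Section \ref{se:fast} contains the $L^4$ bound and the proof of Theorem \ref{th:main}. The lemma on the nonlinear terms is proved in the appendix. Throughout, $C$ denotes constants depending only on $s$, and Fourier transforms are unitary.

\section{A Fujita--Kato-type result near a linear wave}\label{se:FK}

In this section $\ee,\nu>0$ are arbitrary. Set
\[
A_j(U)=\begin{pmatrix}u_jI_3&-b_jI_3\\-b_jI_3&u_jI_3\end{pmatrix},\qquad
B(U,W)=\sum_{j=1}^3A_j(U)\dd_jW.
\]
The matrices $A_j(U)$ are real and symmetric. For divergence free $U$,
\begin{equation}\label{eq:div}
\dd_3A_3(U)=-\dd_1A_1(U)-\dd_2A_2(U),
\end{equation}
so that $B(U,W)=\sum_j\dd_j(A_j(U)W)$. This is how $B$ is understood for rough fields. Let $\PP$ be the Leray projector, acting on both components of $U$. Since $u\cdot\nabla b-b\cdot\nabla u$ is divergence free, \eqref{MHD} is equivalent to
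\begin{equation}\label{eq:U}
\dd_tU-\nu\Delta_hU+\ee^{-1}\mathcal LU+\PP B(U,U)=0,\qquad
\mathcal LU=\big(\PP(u\wedge e_3)+\dd_3b,\ \dd_3u\big).
\end{equation}
On divergence free fields, $\mathcal L$ is a skew-adjoint Fourier multiplier, so it drops out of all the energy estimates below.

Let $\wt f(k)$ be the Fourier transform of $f$ in $x_3$, viewed as a function of $x_h\in\RR^2$. We call a weight $w:\RR\to(0,\infty)$ \emph{admissible} if
\[
\abs{\log w(k)-\log w(l)}\le s\,\abs{\log\jp k-\log\jp l}\qquad\text{for all }k,l\in\RR.
\]
Since $\abs{s-1}\le s$, the weights $\jp k^s$, $\jp k^{s-1}$ and $w_N=\min\{\jp k^s,N\jp k^{s-1}\}$, $N\ge1$, are admissible. For $p\in\{2,4\}$, put
\[
\norm f_{p,w}^2=\int_\RR w(k)^2\,\norm{\wt f(k)}_{L^p(\RR^2)}^2\,dk.
\]
We abbreviate $\norm f_{2,w}$ to $\norm f_w$ and denote the associated scalar product by $\ps\cdot\cdot_w$. When $w=\jp k^\sigma$ we write the index $\sigma$ instead of $w$. Thus $\norm\cdot_s$ is the norm of $H^{0,s}$. The space with norm $\norm\cdot_{4,s}$ is denoted by $F$. Ladyzhenskaya's inequality $\norm g_{L^4}^2\le C\norm g_{L^2}\norm{\nabla g}_{L^2}$ on $\RR^2$ and Cauchy--Schwarz in $k$ give
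\begin{equation}\label{eq:Lady}
\norm f_{4,w}^2\le C\norm f_w\norm{\nabla_hf}_w.
\end{equation}

\begin{lem}\label{le:NL}
Let $w$ be admissible, and let all the functions below be real and belong to $\bigcap_mH^m(\RR^3)$. If $(p_1,p_2,p_3)$ is a permutation of $(2,4,4)$, then
\begin{equation}\label{eq:prod}
\abs{\ps{fg}{h}_w}\le C\norm f_{p_1,s}\norm g_{p_2,w}\norm h_{p_3,w}.
\end{equation}
If $U$ is divergence free, then
\begin{equation}\label{eq:trans}
\abs{\ps{B(U,W)}{W}_w}\le C\norm U_{4,s}\norm W_{4,w}\norm{\nabla_hW}_w.
\end{equation}
\end{lem}

The proof is in Appendix \ref{se:app}. By \eqref{eq:prod} and density, divergence free fields $U,W\in H^{1,s}$ satisfy
\begin{equation}\label{eq:B}
\norm{B(U,W)}_{H^{-1,s-1}}\le\sum_j\norm{A_j(U)W}_s\le C\norm U_{4,s}\norm W_{4,s}.
\end{equation}
Since $E\subset L^4(\RR_+,F)$ by \eqref{eq:Lady}, every solution $U\in E$ of \eqref{eq:U} satisfies
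\begin{equation}\label{eq:dt}
U\in L^2([0,T],H^{1,s}),\qquad \dd_tU\in L^2([0,T],H^{-1,s-1})\qquad\text{for all }T<\infty.
\end{equation}

We also use two textbook facts \cite[Chapter III, Theorem 2.1 and Lemma 1.2]{Te}. Let $\mathcal H_1\subset\mathcal H_0\subset\mathcal H_{-1}$ be continuously embedded Hilbert spaces, and let $\mathcal W$ be the space of $f\in L^2([0,T],\mathcal H_1)$ with $\dd_tf\in L^2([0,T],\mathcal H_{-1})$.
\begin{itemize}
\item (Aubin--Lions) If $\mathcal H_1\subset\mathcal H_0$ is compact, so is $\mathcal W\subset L^2([0,T],\mathcal H_0)$.
\item (Lions--Magenes) If $\mathcal H_1$ is dense in $\mathcal H_0$ and $\mathcal H_{-1}$ is its dual for the scalar product of $\mathcal H_0$, then $\mathcal W\subset C([0,T],\mathcal H_0)$ and $\frac d{dt}\norm f_{\mathcal H_0}^2=2\ps{\dd_tf}{f}$ in the sense of distributions.
\end{itemize}

\subsection{Construction of a global solution}

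Consider the linear system
\begin{equation}\label{eq:V}
\dd_tV-\nu\Delta_hV+\ee^{-1}\mathcal LV=0,\qquad V_{|t=0}=V_0,
\end{equation}
where $V_0\in L^2$ is real and divergence free, and $\widehat V_0$ has compact support. The energy identity shows that $V\in E$.

\begin{prop}\label{pr:exist}
There is $c=c(s)>0$ such that \eqref{eq:U} has a solution $U\in E$ with $U(0)=U_0$ whenever $U_0$ is divergence free and
\begin{equation}\label{eq:small}
\norm{U_0-V_0}_s\le c\nu,\qquad
\norm V_{L^4(\RR_+,F)}\le c\nu^{3/4},\qquad
\norm{\nabla V}_{L^{4/3}(\RR_+,F)}\le c\nu^{1/4}.
\end{equation}
\end{prop}

\begin{proof}
We use the Friedrichs scheme. Let $J_n$ be the projection onto the frequencies $\abs\xi\le n$, with $n$ so large that $J_nV_0=V_0$. Replacing $\PP B$ by $J_n\PP B$ in \eqref{eq:U}, and $U_0$ by $J_nU_0$, gives an ordinary differential equation in $J_n\PP L^2$. Its solution $U^n$ is global, because $\ps{B(U^n,U^n)}{U^n}_{L^2}=0$ makes its $L^2$ norm nonincreasing.

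The remainder $W=U^n-V$ satisfies $\norm{W(0)}_s\le c\nu$ and
\[
\dd_tW-\nu\Delta_hW+\ee^{-1}\mathcal LW=-J_n\PP\big(B(U^n,W)+B(U^n,V)\big).
\]
Take the $H^{0,s}$ scalar product with $W$. Applying \eqref{eq:trans} to the first term on the right and \eqref{eq:prod} to the second, we find
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\norm W_s^2+\nu\norm{\nabla_hW}_s^2
\le C\norm{V+W}_{4,s}\big(\norm W_{4,s}\norm{\nabla_hW}_s+\norm{\nabla V}_{4,s}\norm W_s\big).
\end{equation}
Define a continuous function $X=X(T)\ge0$ by
\[
\nu^2X^2=\sup_{[0,T]}\norm W_s^2+\nu\int_0^T\norm{\nabla_hW}_s^2\,dt.
\]
By \eqref{eq:Lady}, $\norm W_{L^4([0,T],F)}\le C\nu^{3/4}X$. H\"older's inequality, with exponents $(4,4,2)$ and $(4,\frac43,\infty)$, therefore bounds the integral over $[0,T]$ of the right side of \eqref{eq:energy} by
\[
C\nu^{3/4}(c+X)\big(\nu^{3/4}X\cdot\nu^{1/2}X+c\nu^{1/4}\cdot\nu X\big)=C\nu^2X(c+X)^2.
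\]
Hence, for some $C_1=C_1(s)$,
\[
X^2\le2c^2+C_1X(c+X)^2.
\]
With $c=1/(10C_1)$, this inequality excludes the value $X=2c$. As $X(0)\le c$, we conclude that $X(T)<2c$ for all $T$.

Thus $(U^n)$ is bounded in $E$ and, by \eqref{eq:B}, in the spaces \eqref{eq:dt}. We have $H^{1,s}\subset H^{1/2}(\RR^3)$ and $H^{-1,s-1}\subset H^{-2}(\RR^3)$. By the Aubin--Lions lemma on balls, a subsequence converges to some $U\in E$, weakly in the spaces \eqref{eq:dt} and strongly in $L^2_{\rm loc}(\RR_+\times\RR^3)$. The products $A_j(U^n)U^n$ are bounded in $L^2(\RR_+\times\RR^3)$ by \eqref{eq:B}, so they converge weakly there to $A_j(U)U$. It follows that $U$ solves \eqref{eq:U} with $U(0)=U_0$.
\end{proof}

\subsection{Continuity in time and uniqueness}

As in \cite{If,Ngo}, two solutions are compared in a norm of lower vertical regularity.

\begin{prop}\label{pr:unique}
Every solution $U\in E$ of \eqref{eq:U} belongs to $C(\RR_+,H^{0,s})$ and is determined by $U(0)$.
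\end{prop}

\begin{proof}
Let $w$ be $\jp k^{s-1}$ or $w_N$, so that $\norm\cdot_w$ is an equivalent norm on $H^{0,s-1}$. By \eqref{eq:dt} and the Lions--Magenes lemma with $\mathcal H_j=H^{j,s-1}$, we have $U\in C(\RR_+,H^{0,s-1})$, and energy identities hold for the norm $\norm\cdot_w$. By \eqref{eq:B}, the form $\ps{B(\cdot,\cdot)}{\cdot}_w$ is continuous on divergence free fields in $H^{1,s}$. The bounds for it given below thus extend from smooth fields by density.

\emph{Continuity.} By \eqref{eq:trans}, \eqref{eq:Lady} and $w_N\le\jp k^s$,
\[
\big|\norm{U(t)}_{w_N}^2-\norm{U(t')}_{w_N}^2\big|\le\int_{t'}^t\big(2\nu+C\norm U_s\big)\norm{\nabla_hU}_s^2\,d\tau\qquad(0\le t'\le t).
\]
The integrand belongs to $L^1(\RR_+)$ and does not depend on $N$. Letting $N\to\infty$, we see by monotone convergence that $t\mapsto\norm{U(t)}_s$ is bounded and continuous. Since $U$ is continuous in $H^{0,s-1}$, it is weakly continuous in $H^{0,s}$, and hence strongly continuous.

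\emph{Uniqueness.} Let $U'\in E$ be another solution. The difference $Z=U-U'$ satisfies
\[
\dd_tZ-\nu\Delta_hZ+\ee^{-1}\mathcal LZ=-\PP\big(B(U,Z)+B(Z,U')\big).
\]
Put $y=\norm Z_{s-1}$ and $D=(y^2+\norm{\nabla_hZ}_{s-1}^2)^{1/2}$, so that $\norm Z_{4,s-1}^2\le CyD$. By \eqref{eq:div},
\[
\norm{A_3(Z)}_s^2=\norm{A_3(Z)}_{s-1}^2+\norm{\dd_3A_3(Z)}_{s-1}^2\le CD^2.
\]
We apply \eqref{eq:prod} to $A_j(Z)\dd_jU'$, the factor $f$ being $\dd_jU'$ if $j=1,2$, and $A_3(Z)$ if $j=3$. Since $\norm{\dd_3U'}_{4,s-1}\le\norm{U'}_{4,s}$, this gives
\[
\abs{\ps{B(Z,U')}{Z}_{s-1}}\le C\norm{\nabla_hU'}_s\norm Z_{4,s-1}^2+CD\norm{U'}_{4,s}\norm Z_{4,s-1}.
\]
Using \eqref{eq:trans} for $B(U,Z)$, we arrive at
\[
\frac12\frac d{dt}y^2+\nu D^2\le\nu y^2+C\norm{\nabla_hU'}_s\,yD+C\big(\norm U_{4,s}+\norm{U'}_{4,s}\big)y^{1/2}D^{3/2}.
\]
By Young's inequality,
\[
\frac d{dt}y^2\le C\Big(\nu+\nu^{-1}\norm{\nabla_hU'}_s^2+\nu^{-3}\big(\norm U_{4,s}^4+\norm{U'}_{4,s}^4\big)\Big)y^2.
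\]
The coefficient is locally integrable, so $y(0)=0$ implies $y\equiv0$ by Gronwall's lemma.
\end{proof}

\section{Global solutions for large data under fast rotation}\label{se:fast}

It remains to check \eqref{eq:small}. For $R\ge1$, let $P_R$ be the projection onto the frequencies in
\[
\mathcal C_R=\{\xi\in\RR^3:\ R^{-1}\le\abs{\xi_h}\le R,\ \ R^{-1}\le\abs{\xi_3}\le R\}.
\]

\subsection{An $L^4$ estimate for the linear system}

We begin with a scalar estimate in the plane.

\begin{lem}\label{le:L4}
Let $\mathcal A\subset\{\xi\in\RR^2:\abs\xi\le R\}$ be a closed annulus centered at $0$. Let $z:\mathcal A\to\mathbb C$ be continuous, with
\[
\operatorname{Re}z\ge\gamma>0,\qquad\operatorname{Im}z(\xi)=\phi(\abs\xi^2),
\]
where $\phi\in C^1([0,R^2])$ and $\abs{\phi'}\ge\kappa>0$. If $f\in L^2(\RR^2)$, $\widehat f$ is supported in $\mathcal A$, and $\widehat v(t)=e^{-tz}\widehat f$, then
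\[
\int_0^\infty\norm{v(t)}_{L^4}^4\,dt\le\frac{CR}{\sqrt{\gamma\kappa}}\,\norm f_{L^2}^4.
\]
\end{lem}

\begin{proof}
For $q\in\RR^2$ and $\xi\in S_q=\mathcal A\cap(q-\mathcal A)$, set
\[
g_q(\xi)=\widehat f(\xi)\widehat f(q-\xi),\qquad z_q(\xi)=z(\xi)+z(q-\xi),\qquad\Omega_q=\operatorname{Im}z_q.
\]
Then $2\pi\,\widehat{v^2}(t,q)=\int_{S_q}e^{-tz_q}g_q\,d\xi$. Expand the squared modulus, integrate in time, and use $2\abs{g_q(\xi)g_q(\zeta)}\le\abs{g_q(\xi)}^2+\abs{g_q(\zeta)}^2$. This gives
\begin{equation}\label{eq:square}
4\pi^2\int_0^\infty\abs{\widehat{v^2}(t,q)}^2dt
=\iint_{S_q\times S_q}\frac{g_q(\xi)\,\overline{g_q(\zeta)}}{z_q(\xi)+\overline{z_q(\zeta)}}\,d\xi\,d\zeta
\le2M\int_{S_q}\abs{g_q}^2d\xi,
\end{equation}
where
\[
M=\sup_{q\in\RR^2,\ \tau\in\RR}\ \int_{S_q}\frac{d\zeta}{\gamma+\abs{\Omega_q(\zeta)-\tau}}.
\]
Integrating \eqref{eq:square} in $q$, we obtain $\int_0^\infty\norm v_{L^4}^4dt\le M\norm f_{L^2}^4$ by Plancherel's theorem.

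To bound $M$, rotate the coordinates so that $q=(q_1,0)$, as is done with the space variable in \cite{CDGG,Ngo}. Then
\[
\Omega_q(\zeta)=\phi(\zeta_1^2+\zeta_2^2)+\phi\big((q_1-\zeta_1)^2+\zeta_2^2\big).
\]
Since $\phi'$ has constant sign, the two terms vary in the same direction with $\zeta_2^2$. Fix $\zeta_1\in[-R,R]$. If the corresponding slice of $S_q$ is nonempty, let $(\zeta_1,a)$, with $a\ge0$, minimize $\abs{\Omega_q-\tau}$ on it. On this slice,
\[
\abs{\Omega_q(\zeta)-\tau}\ge\tfrac12\abs{\Omega_q(\zeta)-\Omega_q(\zeta_1,a)}\ge\kappa\abs{\zeta_2^2-a^2}\ge\kappa(\abs{\zeta_2}-a)^2.
\]
The integral in $\zeta_2$ is therefore at most $2\int_\RR(\gamma+\kappa x^2)^{-1}dx=2\pi/\sqrt{\gamma\kappa}$. Hence $M\le4\pi R/\sqrt{\gamma\kappa}$.
\end{proof}

\begin{prop}\label{pr:lin}
Let $V$ solve \eqref{eq:V}, with $V_0=P_RV_0$, and let $\gamma=\nu/(2R^2)$. Then
\begin{equation}\label{eq:lin}
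\norm{e^{\gamma t}V}_{L^4(\RR_+,F)}\le CR\,(\ee/\nu)^{1/8}\norm{V_0}_s.
\end{equation}
\end{prop}

\begin{proof}
If $\dive u=0$, then $\curl\PP(u\wedge e_3)=\curl(u\wedge e_3)=\dd_3u$. On divergence free fields we thus have
\[
\mathcal L=\dd_3\begin{pmatrix}\curl^{-1}&I\\I&0\end{pmatrix}.
\]
Let $\rho=\abs\xi$. On the plane $\xi^\perp\subset\mathbb C^3$, the symbol $i\xi\wedge\cdot$ of the curl is Hermitian, with eigenvalues $\pm\rho$. So the symbol of $\mathcal L$ has mutually orthogonal eigenspaces, with eigenvalues $i\xi_3\lambda(\rho)$, where $\lambda$ runs over the four real roots of
\[
\lambda-\lambda^{-1}=\pm\rho^{-1}.
\]
This is the classical decomposition into magneto-Coriolis waves; see \cite{Le,KY}. Squaring the last relation gives $\lambda^2+\lambda^{-2}=2+\rho^{-2}$, and differentiating it gives
\[
\abs{\lambda'(\rho)}=\frac1{\rho^2(1+\lambda^{-2})}\ge\frac1{1+3\rho^2}.
\]

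Fix $\xi_3=k$ with $R^{-1}\le\abs k\le R$. Each component of $e^{\gamma t}\wt V(t,k)$ is a sum of four functions $v$ as in Lemma \ref{le:L4}, with $\mathcal A=\{R^{-1}\le\abs{\xi_h}\le R\}$, $\norm f_{L^2}\le\norm{\wt V_0(k)}_{L^2}$ and
\[
\operatorname{Re}z=\nu\abs{\xi_h}^2-\gamma\ge\gamma,\qquad\phi(x)=\ee^{-1}k\,\lambda\big(\sqrt{x+k^2}\big).
\]
For $0\le x\le R^2$ we have $\rho=\sqrt{x+k^2}\le\sqrt2R$, so
\[
\abs{\phi'(x)}\ge\frac{\abs k}{2\ee\rho(1+3\rho^2)}\ge\frac1{20\,\ee R^4}.
\]
The lemma yields
\[
\Big(\int_0^\infty e^{4\gamma t}\norm{\wt V(t,k)}_{L^4}^4\,dt\Big)^{1/2}\le CR^2(\ee/\nu)^{1/4}\norm{\wt V_0(k)}_{L^2}^2.
\]
Multiply by $\jp k^{2s}$ and integrate in $k$. By Minkowski's inequality in $L^2(dt)$, the resulting left side is at least $\norm{e^{\gamma t}V}_{L^4(\RR_+,F)}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $V$ solve \eqref{eq:V} with $V_0=P_RU_0$, so that $\norm{V_0}_s\le r_0$ and $\norm{\nabla V_0}_s\le Rr_0$. Proposition \ref{pr:lin} applies to $V$ and to each $\dd_jV$. Since $\norm{e^{-\gamma t}}_{L^2(\RR_+)}=R\nu^{-1/2}$, H\"older's inequality gives
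\[
\norm{\nabla V}_{L^{4/3}(\RR_+,F)}\le R\nu^{-1/2}\norm{e^{\gamma t}\nabla V}_{L^4(\RR_+,F)}\le Cr_0R^3\nu^{-1/2}(\ee/\nu)^{1/8}.
\]
Together with \eqref{eq:lin}, this shows that
\begin{equation}\label{eq:wave}
\nu^{-3/4}\norm V_{L^4(\RR_+,F)}+\nu^{-1/4}\norm{\nabla V}_{L^{4/3}(\RR_+,F)}\le Cr_0\,\nu^{-1}R^3(\ee\nu)^{1/8}.
\end{equation}

A frequency outside $\mathcal C_R$ satisfies $\abs{\xi_h}<R^{-1}$, or $\abs{\xi_3}<R^{-1}\le1$, or $\jp{\xi_h}\jp{\xi_3}>R$. For such a frequency,
\[
\jp{\xi_3}^s\le CR^{-\eta}\big(\abs{\xi_h}^{-\eta}\jp{\xi_3}^s+\abs{\xi_3}^{-\eta}+\jp{\xi_h}^\eta\jp{\xi_3}^{\eta+s}\big).
\]
The three weights on the right are those defining $Y_{s,\eta}$. Therefore
\begin{equation}\label{eq:tail}
\nu^{-1}\norm{U_0-V_0}_s\le Cr_0\,\nu^{-1}R^{-\eta}.
\end{equation}

Now let $\ee\le1$, $\nu=\ee^\alpha$ and $R=(\ee\nu)^{-1/(8\eta+24)}\ge1$. The right sides of \eqref{eq:wave} and \eqref{eq:tail} both become $Cr_0\ee^\theta$, where
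\[
\theta=\frac{(1+\alpha)\eta}{8\eta+24}-\alpha=\frac{\eta-(7\eta+24)\alpha}{8\eta+24}>0.
\]
Choose $\ee_0\in(0,1]$ with $Cr_0\ee_0^\theta\le c$. Then \eqref{eq:small} holds for all $\ee\le\ee_0$. Proposition \ref{pr:exist} provides a global solution in $E$, which is unique and belongs to $C(\RR_+,H^{0,s})$ by Proposition \ref{pr:unique}. \qed

\appendix
\section{Vertical weights and nonlinear estimates}\label{se:app}

We prove Lemma \ref{le:NL}. Write $m(k,l)=w(k)^2+w(l)^2$.

\subsection{The product estimate}

If $\abs l\le\abs k$, admissibility and $\jp k\le\jp l+\abs{k-l}$ give
\begin{equation}\label{eq:log}
\Big|\log\frac{w(k)}{w(l)}\Big|\le s\log\Big(1+\frac{\abs{k-l}}{\jp l}\Big).
\end{equation}
By symmetry, it follows that for all $k$ and $l$,
\[
m(k,l)\le C\,\jp{k-l}^sw(l)w(k)\,\big(\jp{k-l}^{-s}+\jp l^{-s}+\jp k^{-s}\big).
\]
Consequently, for nonnegative functions $a_1,a_2,a_3$ on $\RR$,
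\begin{equation}\label{eq:conv}
\iint m(k,l)\,a_1(k-l)a_2(l)a_3(k)\,dk\,dl\le C\norm{\jp\cdot^sa_1}_{L^2}\norm{wa_2}_{L^2}\norm{wa_3}_{L^2}.
\end{equation}
Indeed, $\jp\cdot^{-s}\in L^2(\RR)$ because $s>\frac12$. Each of the three terms thus has one factor in $L^1$ and two in $L^2$, and Young's convolution inequality applies.

By H\"older's inequality in $x_h$,
\[
\abs{\ps{fg}{h}_w}\le\iint w(k)^2\,\norm{\wt f(k-l)}_{L^{p_1}}\norm{\wt g(l)}_{L^{p_2}}\norm{\wt h(k)}_{L^{p_3}}\,dk\,dl,
\]
so \eqref{eq:prod} follows from \eqref{eq:conv}.

\subsection{The transport estimate}

In \eqref{eq:trans}, the terms $A_j(U)\dd_jW$ with $j=1,2$ are covered by \eqref{eq:prod}. Writing $A_j=A_j(U)$, the remaining term is
\[
I=\ps{A_3\dd_3W}{W}_w=\frac1{\sqrt{2\pi}}\iint il\,w(k)^2G(k,l)\,dk\,dl,
\]
where
\[
G(k,l)=\int_{\RR^2}\wt A_3(k-l)\wt W(l)\cdot\overline{\wt W(k)}\,dx_h.
\]
The number $I$ is real, because the fields are real and admissible weights are even. Also $\overline{G(k,l)}=G(l,k)$, because $A_3$ is real and symmetric. Exchanging $k$ and $l$ in the expression for $\overline I$, we get
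\begin{equation}\label{eq:sym}
2I=\frac i{\sqrt{2\pi}}\iint\big(l\,w(k)^2-k\,w(l)^2\big)G(k,l)\,dk\,dl.
\end{equation}
For $\abs l\le\abs k$, \eqref{eq:log} and the inequality $\abs{x-y}\le(x+y)\abs{\log(x/y)}$, valid for $x,y>0$, give
\[
\abs{l\,w(k)^2-k\,w(l)^2}\le\abs l\,\abs{w(k)^2-w(l)^2}+\abs{k-l}\,w(l)^2\le(2s+1)\abs{k-l}\,m(k,l).
\]
By symmetry, the resulting bound holds for all $k$ and $l$.

The factor $k-l$ is absorbed by incompressibility. By \eqref{eq:div},
\[
i(k-l)\wt A_3(k-l)=-\dd_1\wt A_1(k-l)-\dd_2\wt A_2(k-l),
\]
and an integration by parts in $x_h$ gives
\[
\abs{k-l}\,\abs{G(k,l)}\le C\norm{\wt U(k-l)}_{L^4}\Big(\norm{\nabla_h\wt W(l)}_{L^2}\norm{\wt W(k)}_{L^4}+\norm{\wt W(l)}_{L^4}\norm{\nabla_h\wt W(k)}_{L^2}\Big).
\]
Inserting these bounds into \eqref{eq:sym} and applying \eqref{eq:conv}, we obtain
\[
\abs I\le C\norm U_{4,s}\norm W_{4,w}\norm{\nabla_hW}_w.
\]
This proves \eqref{eq:trans}. \qed

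\end{document}
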